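\documentclass[prl,onecolumn,amsmath,amssymb]{revtex4}

\begin{document}
\title{Exact slow manifolds and the selection of cluster weights\\ in globally coupled maps with demographic noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Globally coupled maps with Poisson demographic noise are studied at large patch size $N$. Kessler and Shnerb found numerically that the master equation drifts slowly along a line of approximate period 2 solutions. We prove that it has an exactly invariant, attracting manifold of probability distributions. The result covers stable families with any number of clusters and any period, provided the clusters attract a dense set of single-patch states. The exponents of the drift are identified as minimal actions, and a periodic state survives the noise only if opposite barriers are equal. The hypotheses are verified at the parameters of the original simulation. For the Ricker map with large growth factor $r$ and migration rate $2/r<\nu\le 2e/r$, the noise is shown to select equal weights, and the barriers are found explicitly as $r\to\infty$.
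\end{abstract}

\maketitle

Identical chaotic maps that interact through their mean often break up into a few synchronized clusters \cite{kaneko}. These states are highly degenerate. The fraction of elements in each cluster is set by the initial condition, and in an infinite system it can be varied continuously without loss of stability.

This paper asks what becomes of the degeneracy when each element is a population of about $N$ individuals. The question matters in ecology, where patches that oscillate out of phase protect one another from extinction \cite{earn}. Kessler and Shnerb \cite{ks} studied it numerically for the Ricker map. They found that a two-step Markov matrix has a second eigenvalue extremely close to 1. Treating it as equal to 1, they obtained a line of ``quasi-solutions'' along which the system creeps, and they proposed that this line becomes the deterministic family as $N\to\infty$. They gave no proof, no formula for the speed of the drift, and no large $N$ rule for where it stops.

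Other studies of noisy globally coupled maps have dealt with collective chaos and its bifurcations \cite{shibata,demonte} or, rigorously, with noise strong enough to force a unique equilibrium \cite{tenaglia}. For a single weakly perturbed system there is a well developed theory \cite{fw,kifer,faure,marcondes}, but its master equation is linear. The closest nonlinear results concern gradient flows in continuous time. Slow exchange of mass between peaks was derived asymptotically for aggregation models \cite{evers,gerber}, and rigorously for a constrained Fokker--Planck equation \cite{herrmann}. Exact slow manifolds are known for metastable fronts \cite{carr}. Our system has no energy function, and the coupling is not weak. A patch that changes cluster may also have to cross a chaotic repeller.

We first construct the exact manifold, then find the motion on it, and finally specialize to the Ricker map. Three tools are borrowed: the action of Freidlin and Wentzell \cite{fw,kifer}, the labeling of a particle by the last well it visited \cite{schutte}, and the cone argument of inertial manifold theory \cite{mps}.

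The model is the infinite-patch master equation of Ref.~\cite{ks}. Let $x=n/N$ be the density on a patch and $0<\nu<1$ the migration rate. The local map $f\ge0$ is positive for $x>0$, and $f,f',f''$ are bounded on $[0,\infty)$. The Ricker map is $f(x)=rxe^{-x}$. Put $g_h=(1-\nu)f+h$, and let $P_h(x,\cdot)$ be the law of $N^{-1}\,\mathrm{Poisson}(Ng_h(x))$. The distribution $\psi$ of patch densities evolves by
\begin{equation}\label{master}
\psi\mapsto\psi P_h,\qquad h=\nu\langle\psi,f\rangle .
\end{equation}
We use the $\ell^1$ norm $\|\cdot\|_1$ and the weak norm $\|\psi\|=\sup\{\langle\psi,\phi\rangle:|\phi|\le1,\ \mathrm{Lip}\,\phi\le1\}$. On the lattice, $\|\cdot\|\le\|\cdot\|_1\le2N\|\cdot\|$.

At $N=\infty$, a state of $k\ge2$ clusters with weights $w=(w_1,\dots,w_k)$ obeys
\begin{equation}\label{det}
x_i\mapsto g_h(x_i),\qquad h=\nu\sum_jw_jf(x_j).
\end{equation}
Let $D$ be a compact convex set, with nonempty interior, in the open simplex of weights. Suppose that for each $w\in D$ Eq.~(\ref{det}) has an orbit of period $p$, starting from distinct positive points $x_i(w)$ that depend continuously on $w$. Denote its fields by $\mathbf h(w)=(h_0(w),\dots,h_{p-1}(w))$, and put $\Lambda(w)=\sum_iw_i\delta_{x_i(w)}$. A single patch driven by fields $\mathbf h$ follows $G_{\mathbf h}=g_{h_{p-1}}\circ\dots\circ g_{h_0}$, and we write $G_w=G_{\mathbf h(w)}$. For every $w\in D$ we assume:

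(H1) The orbit is linearly stable. That is, the Jacobian $A(w)$ of $p$ steps of (\ref{det}) has spectral radius below 1, and $|G_w'(x_i(w))|<1$ for all $i$.

(H2) The basins of the points $x_i(w)$ under $G_w$ have a dense union in $[0,\infty)$.

By (H1), $x_i(w)$ is $C^1$. We show below that (H2) is automatic for the family of Ref.~\cite{ks}. Time is counted in periods, and $\Phi_N$ denotes $p$ steps of (\ref{master}). Fix any compact set $D_0$ in the interior of $D$.

\medskip
\noindent\textbf{Theorem 1.} \emph{There are constants $c,C>0$ and, for all large $N$, an injective map $\Psi_N$ from $D$ to the probability distributions and a map $R_N:D\to D$, with the following properties.}

\emph{(a) $\Phi_N\Psi_N(w)=\Psi_N(R_Nw)$ for $w\in D_0$. In the weak norm, $\Psi_N$ is $C$-Lipschitz and $\|\Psi_N(w)-\Lambda(w)\|\le CN^{-1/2}$.}

\emph{(b) The supremum and the Lipschitz constant of $R_N-\mathrm{id}$ are at most $e^{-cN}$.}

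\emph{(c) For each $\gamma>0$ there is a $\kappa>0$ such that the following holds for large $N$. If a distribution $\psi$ satisfies $\|\psi-\Lambda(w)\|\le\kappa$ with $w\in D_0$, there is a $\tilde w$ with $|\tilde w-w|\le C\|\psi-\Lambda(w)\|+o(1)$ such that}
\begin{equation}\label{shadow}
\|\Phi_N^t\psi-\Psi_N(R_N^t\tilde w)\|_1\le4\cdot2^{-te^{-\gamma N}}
\end{equation}
\emph{for as long as $R_N^t\tilde w$ stays in $D_0$.}
\medskip

The manifold has dimension $k-1$, and it attracts a neighborhood whose size does not depend on $N$. Unlike the quasi-solutions, it remains valid on and beyond the time scale of the drift.

The proof rests on three elementary facts about $Y=N^{-1}\mathrm{Poisson}(Nm)$, with $m$ in a compact subset of $(0,\infty)$. With $I(y|m)=y\ln(y/m)-y+m$, they are
\begin{gather}
\Pr(Y\in B)\le2e^{-N\inf_BI(\cdot|m)},\qquad \Pr(Y=y)=e^{-NI(y|m)+O(\ln N)},\label{ld}\\
\partial_m\mathsf E\,\phi(Y)=N\,\mathsf E\,[\phi(Y+1/N)-\phi(Y)].\label{der}
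\end{gather}
The second holds for bounded lattice points $y$. Let $Q_{\mathbf h}=P_{h_0}\cdots P_{h_{p-1}}$. Apply (\ref{der}) to one factor at a time and use $\mathrm{Var}\,Y=m/N$. This shows that $Q_{\mathbf h}$ is $O(N)$-Lipschitz in $\mathbf h$ as an operator on $\ell^1$, and that
\begin{equation}\label{lip}
|\partial_xQ_{\mathbf h}\phi|\le|G_{\mathbf h}'(x)|+o(1),\qquad|\partial_{\mathbf h}Q_{\mathbf h}\phi|=O(1)\qquad\text{if }\mathrm{Lip}\,\phi\le1 .
\end{equation}
It also shows that $Q_{\mathbf h}\phi\to\phi\circ G_{\mathbf h}$ in $C^1$, as a function of $(x,\mathbf h)$, when $\phi$ has two bounded derivatives. The same holds for partial products. In particular the fields are Lipschitz functions of $\psi$ in the weak norm, uniformly in $N$.

How should cluster weights be defined at finite $N$? Choose $\theta_0<1$ larger than all the spectral radii and multipliers in (H1), and let $\theta_1=(1+\theta_0)/2$. Take $\eta<1/2$ so small that the intervals $K_i=[x_i(w)-2\eta,x_i(w)+2\eta]$ are disjoint, lie in $(0,\infty)$, and satisfy $|G_w'|\le\theta_0$. Let $0\le\zeta\le1$ be a Lipschitz function equal to 1 on $[-\theta_1,\theta_1]$ and to 0 outside $(-1,1)$. Put $\zeta_i(x)=\zeta((x-x_i(w))/\eta)$ and $\zeta_0=1-\sum_i\zeta_i$.

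Each patch now carries a label. At the end of a period, a patch at $x$ is declared \emph{settled} with label $j$ with probability $\zeta_j(x)$. Otherwise it is a \emph{stray} and keeps its label. A state $\omega$ consists of the measures $\mu_i$ and $\rho_i$ of settled and stray patches with label $i$. We put $\psi_i=\mu_i+\rho_i$ and define $w_i$ as the mass of $\psi_i$. The fields $\mathbf h$ are those generated by $\sum_i\psi_i$.

To keep $w$ inside $D$, take a Lipschitz function $0\le\chi(w)\le1$ that equals 1 near $D_0$ and 0 near $\partial D$. With probability $1-\chi(w)$, a patch about to lose the label $i$ is instead reset to $e_i(w)$, the distribution on two adjacent lattice points with mean $x_i(w)$. With $q_i=\psi_iQ_{\mathbf h}$ and $J_{ij}=\langle q_i,\zeta_j\rangle$, one period reads
\begin{gather}
\rho_i'=\zeta_0q_i,\qquad\mu_i'=\zeta_iq_i+\chi\sum_{j\ne i}\zeta_iq_j+(1-\chi)e_i\sum_{j\ne i}J_{ij},\label{lab}\\
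w_i'=w_i+\chi\sum_{j\ne i}(J_{ji}-J_{ij}).\label{wts}
\end{gather}
Where $\chi=1$, the sum $\sum_i\psi_i$ evolves exactly by $\Phi_N$.

Let $\mathcal U_\sigma$ be the set of states with $w\in D$, $\|\rho\|_1\le\sigma$ and $\sum_i\|\psi_i-w_i\delta_{x_i(w)}\|\le\sigma$, in which $\mu_i$ is supported within $\eta+\sigma$ of $x_i(w)$. We always take $\sigma\ll\eta$ and then $N$ large. Constants $C$ may depend on $\eta$, constants $C_0$ may not, and neither depends on $\sigma$, $\gamma$ or $N$. In $\mathcal U_\sigma$ we have $|\mathbf h-\mathbf h(w)|\le C_0\sigma+o(1)$. Three estimates are needed.

\emph{First, settled patches rarely leak.} To end a period where $\zeta_i<1$, a settled patch with label $i$ must deviate from its mean by an amount of order $\eta$ in some step. By (\ref{ld}) this has probability at most $\epsilon^4$, where $\epsilon=e^{-c_1N}$ and $c_1>0$ depends on $\eta$ but not on $\sigma$. The \emph{leak terms} $\zeta_j(\mu_iQ_{\mathbf h})$ with $j\ne i$, including $j=0$, therefore have mass at most $\epsilon^4$.

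These terms are also $C\sqrt N\epsilon^2$-Lipschitz in $\omega$ for the $\ell^1$ norm. For states more than $\epsilon^2$ apart this follows from their size. For closer states, varying $\mu_i$ or $\zeta_j$ contributes a Lipschitz constant $C\epsilon^4$. The $\mathbf h$-derivative of the log-probability of a path has second moment $O(N)$. By the Cauchy--Schwarz inequality, varying $\mathbf h$ thus contributes $C\sqrt N\epsilon^2$.

\emph{Second, strays settle in subexponential time.} Fix $0<\gamma<c_1/4$ and put $\alpha=e^{-\gamma N}$. From any $x$, follow the deterministic orbit for one period, but let the last step land in a basin. By (H2) the landing point can be taken so close to $G_w(x)$ that this step has $I<\gamma/4$. Then follow the deterministic orbit to within $\theta_1\eta/2$ of a cluster. The pair $(w,G_w(x))$ lies in a compact set, so the number of periods needed is bounded by some $n=n(\gamma)$.

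Along an orbit in $\mathcal U_\sigma$ the weights change by at most $C\sigma$ per period. If $\sigma=\sigma(\gamma)$ is small, (\ref{ld}) shows that the nearest lattice path is followed with probability at least $e^{-\gamma N/2}$. Hence the kernels $\mathcal T_t=Q_{\mathbf h}\zeta_0$ that propagate strays along the orbit satisfy
\begin{equation}\label{stray}
\|\mathcal T_s\cdots\mathcal T_{s+t-1}\|_{\ell^1\to\ell^1}\le2(1-\alpha)^t,\qquad\text{and so}\qquad\|\rho^t\|_1\le2(1-\alpha)^t\|\rho^0\|_1+2\epsilon^4/\alpha .
\end{equation}

\emph{Third, the peaks contract at fixed weights.} Let $\varphi$ be smooth, compactly supported and equal to $x$ on $[0,\sup f+1]$, and put $u_i=\langle\psi_i,\varphi\rangle$. In the variables $u_i=w_ix_i$, the deterministic Jacobian is a matrix $\hat A(w)$ similar to $A(w)$. It contracts the norm $|u|_w=\sum_{n\ge0}\theta_0^{-n}|\hat A(w)^nu|$ by the factor $\theta_0$, and this norm is continuous in $w$. For $\omega,\tilde\omega\in\mathcal U_\sigma$, write $\Delta$ for differences and set
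\[
\Sigma=\sum_i\|\Delta\psi_i\|,\qquad d=|\Delta u|_w+\beta\Sigma,\qquad X=|\Delta w|+\|\Delta\rho\|_1 .
\]
A superscript $q$ means that $\psi_i$ is replaced by $q_i$. We claim that, for suitable $\beta$ and $\eta$,
\begin{equation}\label{contr}
d^q\le\theta_1d+CX .
\end{equation}

Since $d^q$ is bounded, we may assume that $|\Delta w|$ is below a small multiple of $\eta$. Then $\Delta\mu_i$ is supported in $K_i$. If $v$ is bounded, and is $\lambda$-Lipschitz on $K_i$, then
\begin{equation}\label{key}
|\langle\Delta\psi_i,v\rangle|\le\lambda\|\Delta\psi_i\|+2X\sup|v| .
\end{equation}
To see this, replace $v$ by its extension from $K_i$ by constants, and subtract $v(x_i)$.

The fields and the new moments are
\[
h_s=\nu\sum_i\langle\psi_i,P_{h_0}\cdots P_{h_{s-1}}f\rangle,\qquad u_i^q=\langle\psi_i,Q_{\mathbf h}\varphi\rangle .
\]
Each bracket has the form $\langle\psi_i,v(\cdot,\mathbf h)\rangle$, where $v$ converges in $C^1$ to its deterministic counterpart $\bar v$. Evaluate the derivatives of $\bar v$ at $(x_i(w),\mathbf h(w))$. The function $v-(\partial_x\bar v)\varphi$ is $C_0\eta$-Lipschitz on $K_i$. Applying (\ref{key}) to it, and using $|\Delta\mathbf h|\le C_0\Sigma$, we get
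\[
\big|\Delta\langle\psi_i,v\rangle-\partial_x\bar v\,\Delta u_i-w_i\,\partial_{\mathbf h}\bar v\cdot\Delta\mathbf h\big|\le C_0\eta\Sigma+CX .
\]
Up to this error, the differences obey the linearization of (\ref{det}). The field equations are triangular in $s$, so
\[
|\Delta\mathbf h|\le C_0|\Delta u|+C_0\eta\Sigma+CX,\qquad|\Delta u^q-\hat A\Delta u|\le C_0\eta\Sigma+CX .
\]
Next, (\ref{lip}) and (\ref{key}) give $\Sigma^q\le(\theta_0+C_0\eta)\Sigma+C_0|\Delta\mathbf h|+CX$. Altogether,
\[
d^q\le(\theta_0+C_0\beta)|\Delta u|_w+(\theta_0+C_0\eta+C_0\eta/\beta)\,\beta\Sigma+CX .
\]
Choosing first $\beta$ and then $\eta$ small proves (\ref{contr}).

These estimates confine the orbits. Fix $\theta\in(\theta_1,1)$. Let $e(w)$ be the state with $\mu_i=w_ie_i(w)$ and $\rho=0$. Its measures $q_i$ lie within $CN^{-1/2}$ of $w_i\delta_{x_i(w)}$. For any state in $\mathcal U_\sigma$, both $\|\psi_i'-q_i\|_1$ and $|w'-w|$ are at most $C(\|\rho\|_1+\epsilon^4)$. Thus $E_t=d(\omega^t,e(w^t))$ satisfies
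\begin{equation}\label{apriori}
E_{t+1}\le\theta E_t+C\|\rho^t\|_1+CN^{-1/2}.
\end{equation}
By induction from (\ref{stray}) and (\ref{apriori}), an orbit starting in $\mathcal U_{\sigma/C}$ never leaves $\mathcal U_\sigma$. From the time $t_N=\lceil N^2/\alpha\rceil$ onward it lies in the closed set
\[
\mathcal R=\{\omega\in\mathcal U_{N^{-1/4}}:\|\rho\|_1\le\epsilon^2\},
\]
which does not depend on $\gamma$. Orbits starting at $e(w)$ lie in $\mathcal R$ at all times.

Now compare two orbits in $\mathcal R$. We have $\|\Delta\omega\|_1\le CNd+2\|\Delta\rho\|_1$. In the terms of (\ref{lab}) that involve strays or a change of label, the coefficients are $CN$-Lipschitz and act on masses $O(\epsilon^2)$. Together with the leak estimate and (\ref{contr}), this gives
\begin{align}
|\Delta w'-\Delta w|&\le C\|\Delta\rho\|_1+\epsilon d,\nonumber\\
\|\Delta\rho'-\Delta\rho\,\mathcal T\|_1&\le\epsilon(\|\Delta\rho\|_1+d),\label{three}\\
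d'&\le\theta d+C(|\Delta w|+\|\Delta\rho\|_1),\nonumber
\end{align}
where $\mathcal T$ belongs to the first orbit. Define $B_t=\sup_{n\ge0}(1-\alpha)^{-n}\|\Delta\rho^t\,\mathcal T_t\cdots\mathcal T_{t+n-1}\|_1$. By (\ref{stray}), $B$ lies between $\|\Delta\rho\|_1$ and $2\|\Delta\rho\|_1$, and $B'\le(1-\alpha)B+2\epsilon(B+d)$. For $z=B+4\epsilon d/(1-\theta)$ we therefore obtain
\begin{equation}\label{cone}
z'\le(1-\alpha/2)z+C\epsilon|\Delta w|,\qquad|\Delta w'-\Delta w|\le Cz .
\end{equation}
Since $\sqrt\epsilon\ll\alpha$, the cone $z\le\sqrt\epsilon\,|\Delta w|$ is forward invariant. Inside it, $|\Delta w'-\Delta w|\le C\sqrt\epsilon\,|\Delta w|$. Outside it, $z'\le(1-\alpha/4)z$.

Let $\mathcal M$ be the set of states on orbits that stay in $\mathcal R$ for all $t\in\mathbb Z$. Two such orbits are always in the cone. Otherwise they would have been outside it at all earlier times, and the bounded quantity $z$ would have contracted to zero. So a point of $\mathcal M$ is determined by its weights. Iterating the last line of (\ref{three}) from $t=-\infty$ gives $d\le C|\Delta w|$ on $\mathcal M$.

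Every $w\in D$ occurs in $\mathcal M$. Indeed, the weight vector of the $n$th iterate of $e(v)$ is a continuous map of $v\in D$ into $D$. It is the identity on $\partial D$, so by Brouwer's theorem it is onto. The Poisson means are bounded, so the iterates form a relatively compact subset of $\ell^1$. A diagonal limit $n\to\infty$ then yields a two-sided orbit with weights $w$ at time 0.

Define $\Psi_N(w)=\sum_i\psi_i$ at the point of $\mathcal M$ with weights $w$, and $R_Nw=w'$. Parts (a) and (b) follow from the preceding bounds and (\ref{apriori}). For injectivity, note that the order of the $x_i$ is constant on $D$, so $\Lambda$ is injective. Thus $\Psi_N(w)=\Psi_N(\tilde w)$ forces $|\Delta w|=o(1)$. Comparing the masses in each $K_i$ then gives $|\Delta w|\le C\|\Delta\rho\|_1\le C\sqrt\epsilon\,|\Delta w|$, so $\Delta w=0$.

For (c), let $\kappa_0=\|\psi-\Lambda(w)\|$. Declare the mass within $\eta/2$ of $x_i(w)$ settled with label $i$, and the rest stray with label 1. This state lies in $\mathcal U_{C\kappa_0}$, and its weights are within $C\kappa_0$ of $w$. For $T>t_N$, compare its orbit with the orbit in $\mathcal M$ that has the same weights at time $T$. If the pair is in the cone at some $t\in[t_N,T]$, then $\Delta w^T=0$ forces $\Delta w^t=0$, and hence $z_t=0$. So $z_{t+1}\le(1-\alpha/4)z_t$ throughout $[t_N,T)$. Letting $T\to\infty$ along a subsequence gives an orbit in $\mathcal M$ with
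\[
\|\Delta\omega^t\|_1\le CN\epsilon^{-1}(1-\alpha/4)^{t-t_N}\qquad(t\ge t_N).
\]
With the trivial bound 2, this yields $\|\Delta\omega^t\|_1\le4\cdot2^{-t\alpha^2}$ for all $t$. That is (\ref{shadow}), after renaming $2\gamma$ as $\gamma$.

Each change of label is due to an initial stray or to a leak, so $|w^t-w^0|\le C(\|\rho^0\|_1+t\epsilon^4)$ on both orbits. Use this up to $t=N\alpha^{-2}$, and the previous bound afterwards. It follows that $|\Delta w^t|\le C\kappa_0+o(1)$ at all times. In particular, $\chi=1$ on the orbit of $\psi$ for as long as the orbit in $\mathcal M$ stays over $D_0$. This completes the proof of Theorem 1.

\medskip
How fast is the motion along the manifold, and in which direction does it go? Define
\begin{equation}\label{action}
V_w(x,y)=\inf\sum_{s=0}^{np-1}I\big(y_{s+1}\,|\,g_{h_s(w)}(y_s)\big).
\end{equation}
Here the fields are extended periodically, and the infimum is over all $n\ge1$ and all paths $y_s\ge0$ from $x$ to $y$. The barriers are $V_{ij}(w)=V_w(x_i(w),x_j(w))$. For a nonempty proper subset $S$ of the clusters, let $V_S=\min_{i\in S,\,j\notin S}V_{ij}$.

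\medskip
\noindent\textbf{Theorem 2.} \emph{For $i\ne j$ the barriers $V_{ij}$ are positive and continuous. For $w\in D_0$ one has $(R_Nw-w)_i=\sum_{j\ne i}(J_{ji}-J_{ij})$ with $J_{ij}\ge0$. For every $S$, uniformly on $D_0$,}
\begin{equation}\label{flux}
\sum_{i\in S,\,j\notin S}J_{ij}(w)=e^{-NV_S(w)+o(N)} .
\end{equation}

A path can leave $K_i$ only by deviating from its mean by a fixed amount in some step. Hence $V_{ij}\ge v_0>0$ on $D$. For $y\in K_i$ we have $V_w(y,x_i)=0$ and $V_w(x_i,y)\le C_0\eta^2$. The barriers do not depend on $\eta$, so we may assume $C_0\eta^2<v_0$. Choose $\bar y>\sup f+1$ so large that any step landing above $\bar y$ costs more than $1+\sup V_{ij}$.

The main difficulty is that a patch may linger on the repeller at no cost. We deal with it by erasing loops. Cut $[0,\bar y]$ into cells of length $\ell$, and form a graph whose vertices are pairs (cell, phase $s$ mod $p$). An edge from phase $s$ to phase $s+1$ costs the infimum of $I(y'|g_h(y))$ over the two cells and over $|h-h_s(w)|\le\ell$. The ratio $I(y|m)/(y-m)^2$ extends to a positive continuous function. So for every $\iota>0$, on the compact range in question,
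\[
I(y'|m')\le(1+\iota)I(y|m)+C_\iota\big(|y-y'|+|m-m'|\big)^2 .
\]
A self-avoiding path in the graph has $O(1/\ell)$ edges. Picking one point in each of its cells therefore gives a true path, of action at most $(1+\iota)\times\text{cost}+C_\iota\ell$. Hence a self-avoiding path from the cell of $x$ to a different cell containing $y$, both at phase 0, has
\begin{equation}\label{coarse}
\text{cost}\ge V_w(x,y)-o_\ell(1),
\end{equation}
uniformly in $w,x,y$. Changing the first or last step shows that $V_w(x,y)$ is uniformly continuous in $x$ and $y$. Applying (\ref{coarse}) to a loop-erased, nearly optimal path for a nearby $\tilde w$ gives $V_{ij}(w)\le V_{ij}(\tilde w)+o(1)$, uniformly as $|w-\tilde w|\to0$. This proves continuity.

For the upper bound in (\ref{flux}), follow one patch along the orbit in $\mathcal M$ with $w^0=w$. During $[-t_N,1]$ the weights and fields are within $o(1)$ of $w$ and $\mathbf h(w)$, and $\chi=1$. Excursions above $\bar y$ have negligible probability. By the argument that gave (\ref{stray}), the patch ends some period in $[-t_N,0]$ within $\ell$ of some $x_l(w)$, except with probability $2e^{-N^2}$. At that moment it has label $l$.

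To contribute to $J_{ij}$, the patch must have label $i$ at time 0 and lie in $K_j$ at time 1. If $l=i$, its loop-erased cell path costs at least $V_{ij}-o_\ell(1)$. If $l\ne i$, it visits $K_i$ on the way, and we erase loops separately before and after that visit. The total cost is then at least $V_{li}+(V_{ij}-C_0\eta^2)-o_\ell(1)\ge V_{ij}-o_\ell(1)$.

In both cases at most $M=O(1/\ell)$ edges remain, and the patch traverses them at increasing times. For prescribed edges and times, the Markov property and (\ref{ld}) bound the probability by $2^Me^{-N\,\mathrm{cost}}$. The number of choices is $O_\ell(t_N^M)$. Therefore
\[
N^{-1}\ln J_{ij}\le-V_{ij}+o_\ell(1)+M\gamma+o(1).
\]
Since $\mathcal M$ does not depend on $\gamma$, we may let $N\to\infty$, then $\gamma\to0$, and then $\ell\to0$.

For the lower bound, take a path from some $x_i$ with $i\in S$ to some $x_j$ with $j\notin S$, of action at most $V_S+\iota$. By compactness its number of periods $n$ can be bounded uniformly in $w$. At each time in $[-n,0]$, a mass $w_i-o(1)$ with label $i$ lies within $o(1)$ of $x_i(w)$. By (\ref{ld}), it follows the nearest lattice path with probability at least $e^{-N(V_S+\iota)-o(N)}$. If the $\zeta_l$ are frozen at $w$, the label ends as $j$, so it leaves $S$ in some particular period with probability at least $1/n$. Unfreezing changes this probability by $o(1)$. Start the path so that this period runs from time 0 to time 1. Since $\iota$ is arbitrary, Theorem 2 follows.

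A selection rule is now immediate. By Theorem 1(c), an exact period $p$ solution close to the family over the interior of $D_0$ lies on the manifold. Its fluxes balance across every cut. Any limit $w$ of the weights of such solutions must therefore satisfy
\begin{equation}\label{maxwell}
V_S(w)=V_{S^c}(w)\qquad\text{for all }S .
\end{equation}

For two clusters write $w$ for $w_1$. The map $R_N$ is increasing, so every orbit that stays in $D_0$ converges to an exact solution. If $V_{12}<V_{21}$ on $[w,w^0]\subset D_0$, the weight falls from $w^0$ to $w$ in a time $t$ with
\begin{equation}\label{time}
\lim_{N\to\infty}N^{-1}\ln t=\max_{[w,w^0]}V_{12}.
\end{equation}
Near each isolated zero $w^*$ at which $V_{21}-V_{12}$ changes sign, $R_N-\mathrm{id}$ changes sign too. So there is an exact solution of weight $w^*+o(1)$. If $V_{21}-V_{12}$ has the sign of $w-w^*$, nearby orbits converge to weights $w^*+o(1)$. If it has the opposite sign, orbits starting at a fixed small distance from $w^*$ drift away.

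\medskip
So far the map $f$ was arbitrary. We now take $f=rF$ with $F(x)=xe^{-x}$, and put $b=\nu r$ and $a=r-b$.

\medskip
\noindent\textbf{Theorem 3.} \emph{For the Ricker map the following hold.}

\emph{(a) If $k=p$, then (H1) implies (H2).}

\emph{(b) At $r=20$ and $\nu=0.21$, the values simulated in Ref.~\cite{ks}, there is a family with $k=p=2$ that satisfies (H1) and (H2) on $D=[0.4,0.6]$.}

\emph{(c) Fix $2<b\le2e$ and a compact interval $D$ around $1/2$ on which $b^2w(1-w)>1$. For all large $r$ there is such a family on $D$, and $V_{21}(w)-V_{12}(w)$ has exactly the sign of $w-1/2$. As $r\to\infty$, $V_{12}(w)\to\xi(w)$ and $V_{21}(w)\to\xi(1-w)$ uniformly, where $\xi(w)$ is the unique positive root of}
\begin{equation}\label{xi}
\xi\,(1+bwe^{-\xi})=\ln[b^2w(1-w)] .
\end{equation}

By (a), Theorems 1 and 2 apply along the whole linearly stable part of the family of Ref.~\cite{ks}. They also give manifolds of higher dimension. If $f$ has a linearly stable cycle of period $p$, put one cluster on each of its points. Then (H1) holds for small $\nu$ by continuity.

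For (a) we adapt Singer's argument \cite{singer}. On the whole real line, $g_h$ has Schwarzian derivative $-(x^2-4x+6)/[2(1-x)^2]<0$. The driven system has $p$ critical orbits, which start from $x=1$ at the $p$ phases. We claim that each cycle of $G_w$ with multiplier in $[-1,1]$ attracts one of them.

This is clear if the multiplier is zero. Otherwise let $y$ be a point of the cycle, and $H$ an iterate of $G_w$ with $H(y)=y$ and $0<H'(y)\le1$. Consider the maximal interval around $y$ on which $H'>0$. There $H'$ has no local minimum, since the Schwarzian derivative is negative. So $H'<1$ on one whole side of $y$, and that side is attracted to $y$. If the side is bounded, its endpoint is an attracted critical point of $H$. It cannot be $(-\infty,y)$, because very negative points escape to $-\infty$. If it is $(y,\infty)$, its closure contains the critical value $g_{h_{p-1}}(1)$. This proves the claim.

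When $k=p$, the clusters thus capture all the critical orbits, and every other cycle is repelling. Ma\~n\'e's theorem \cite{mane} states that a compact invariant set of a $C^2$ interval map is uniformly expanding if it contains no critical point and all its periodic points are hyperbolic and repelling. It applies to the complement of the basins in $[0,\bar y]$, for every large $\bar y$. An expanding set contains no interval, so (H2) holds.

For (b) and (c), let a cluster of weight $v$ sit at a low density $x$, and the other at a high density $y$. In one step they exchange roles, and the new low and high densities are
\begin{equation}\label{step}
x'=bvF(x)+(r-bv)F(y),\qquad y'=(a+bv)F(x)+b(1-v)F(y).
\end{equation}
One period consists of this map with $v=w$ and then with $v=1-w$.

In case (b), $b=4.2$ and $1.68\le bv\le2.52$. On the box $[0.72,1.2]\times[6.1,6.8]$ we have
\[
0.350\le F(x)\le0.368,\quad0.0075\le F(y)\le0.0137,\quad|F'(x)|\le0.137,\quad|F'(y)|\le0.0115 .
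\]
Hence $0.725\le x'\le1.17$ and $6.11\le y'\le6.78$, so the box is invariant. The entries of the Jacobian are bounded in modulus by
\[
\begin{pmatrix}0.35&0.211\\2.51&0.03\end{pmatrix}.
\]
So (\ref{step}) contracts the norm $\max(|x|,|y|/2.8)$ by the factor $0.95$. The two-step map therefore has a unique fixed point in the box, which is linearly stable and continuous in $w$. Finally, $|G_w'(x_i)|\le15.8^2\times0.137\times0.0115<0.4$. This proves (b).

In case (c), use the variables $(x,y/r)$. As $r\to\infty$, the map (\ref{step}) converges with its derivatives, on compact subsets of the open quadrant, to $(bvF(x),F(x))$. In this limit the low densities of the two clusters obey
\[
\xi_2=bwF(\xi_1),\qquad\xi_1=b(1-w)F(\xi_2).
\]
Multiplying these gives $\xi_1+\xi_2=\ln[b^2w(1-w)]\in(0,2]$, which is (\ref{xi}). The left side of (\ref{xi}) is increasing because $b<e^2$. So there is exactly one positive solution, $\xi_1=\xi(w)$ and $\xi_2=\xi(1-w)$. Its multipliers are 0 and $(1-\xi_1)(1-\xi_2)\in(-1,1)$. It persists for large $r$ by the implicit function theorem, and $G_w'(x_i)=a^2F'(x)F'(y)\to0$. Thus (H1) holds.

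Let $h$ be the field in the step that takes cluster 1 from high to low, and $h'$ the other field. Then $(h,h')\to(\xi_1,\xi_2)$ in $C^1(D)$, and $h=h'$ at $w=1/2$ by symmetry. The limit equations give $w\,\xi_1^2e^{-\xi_1}=(1-w)\,\xi_2^2e^{-\xi_2}$, and $x^2e^{-x}$ increases on $(0,2)$. So $(\xi_2-\xi_1)/(w-1/2)$ is bounded below by a positive constant. For large $r$, therefore, $h'-h$ has the sign of $w-1/2$.

Now treat the two alternating fields as free parameters in a compact interval of $(0,\infty)$. Let $U(h,h')$ be the barrier from the cycle whose low point is produced by $h$ to the opposite cycle. Then $V_{12}=U(h,h')$ and $V_{21}=U(h',h)$. We claim that
\begin{equation}\label{U}
U(h,h')-h\to0\quad\text{uniformly as }r\to\infty,\text{ together with its Lipschitz constant.}
\end{equation}
This gives $V_{21}-V_{12}=(h'-h)(1+o(1))$ and finishes the proof of (c).

To prove (\ref{U}), fix a small $\tau$. From here on, $o(1)$ refers to $r\to\infty$ followed by $\tau\to0$. Call $[\tau,1/\tau]$ the low zone. Call a point $y>1/\tau$ high if $aF(y)\le1/(2\tau)$, and intermediate otherwise. The noiseless dynamics sends low points to values of order $r$, and high points into the low zone. Each of the two cycles thus attracts an alternating sequence of low and high zones, together with a neighborhood of it. At intermediate points $|g'|\ge1/(4\tau)$, and on $[0,\tau)$ we have $g'\ge a/2$.

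One way to change cycle is to jump from the high point to 0. The patch is then refilled to the density $h'$, which is low in the opposite phase. This shows that $U\le h+o(1)$.

Conversely, take a nearly optimal path, and stop it when it enters the zones of the other cycle. It must first leave its own zones. Missing the high zone costs an amount of order $r$, and overshooting the low zone costs an amount that diverges as $\tau\to0$. So the path leaves by a jump to some $y_*<\tau$. The preceding high point is of order $r$, so this jump has mean $h+o(1)$ and costs $h+o(1)$. Hence $U=h+o(1)$.

All the other steps together cost $o(1)$. Each of them therefore has a ratio $y_s/m_s=1+o(1)$ of position to mean. The path cannot afford a second exit from its own zones or a second visit to $[0,\tau)$. After $y_*$ it thus stays at intermediate points until it is stopped.

Now change the fields by $(\delta h,\delta h')$, of small size $\delta$. We build a new path with the same ratios $y_s/m_s$ in every step except the jump. Before the jump, we generate it forward from the new cycle. The slopes at the high points are exponentially small in $r$. So the low means shift by $\delta h+o(1)\delta$, and the high means change by a relative amount $O(\delta)$.

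After the jump, we keep the next-to-last point fixed and solve backward. The last point moves by at most $2\delta$, so it stays in the basin of the other cycle. The large slopes keep all intermediate shifts below $\delta$, however long the path is. The point $y_*$ moves only if its successor is intermediate. In that case $y_*\ge1/a$, and it moves by $O(\delta/a)$.

At fixed ratio the cost of a step is proportional to its mean. The steps other than the jump therefore change the action by $o(1)\delta$. For the jump we use $\partial_mI=1-y/m$ and $\partial_yI=\ln(y/m)$, and find a change $\delta h+o(1)\delta+O(\delta\ln r/r)$. Hence
\[
U(h+\delta h,h'+\delta h')\le U(h,h')+\delta h+o(1)\delta .
\]
Exchanging the two pairs of fields gives the reverse bound. This proves (\ref{U}), and with it Theorem 3.

In this regime the long-time behavior near the family is explicit. Take for $D_0$ an interval around $1/2$. Every orbit on the manifold over $D_0$, and every orbit attracted to one of these, converges to an exact solution of period 1 or 2 with weights $1/2+o(1)$ as $N\to\infty$. The cheapest way for a patch to change cluster is near extinction followed by recolonization. The larger cluster is refilled by the smaller one, so its low density is lower and it loses patches faster. Since $\xi$ decreases for $w\ge1/2$, Eq.~(\ref{time}) shows that the time needed to fall to a weight $w>1/2$ obeys
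\[
\lim_{r\to\infty}\lim_{N\to\infty}N^{-1}\ln t=\xi(w).
\]
The weight is thus a function of $\ln t$. The last stage of the relaxation has the exponent $\xi(1/2)=\ln(\nu r/2)$.

To summarize, the slow line seen in Ref.~\cite{ks} corresponds at large $N$ to an exact attracting manifold, and such a manifold exists for every cluster family satisfying (H1) and (H2). The motion on it is governed by the barriers (\ref{action}), and the surviving periodic states obey the balance rule (\ref{maxwell}). These results concern infinitely many patches and initial states near the cluster family. They give exponents but not prefactors, and no explicit threshold in $N$. At $r=20$ we have established the manifold and its drift law, but have not located the zeros of $V_{21}-V_{12}$.

More generally, the limits $N\to\infty$ and $t\to\infty$ fail to commute wherever (\ref{maxwell}) fails. Taking $N\to\infty$ first preserves any initial weights, while at finite $N$ they eventually move. With two clusters this motion is monotone. With three or more it takes place in several dimensions, and it remains open whether demographic noise can then sustain exponentially slow oscillations of the weights.

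\begin{thebibliography}{99}
\bibitem{kaneko} K. Kaneko, Physica D \textbf{41}, 137 (1990).
\bibitem{earn} D. J. D. Earn, S. A. Levin and P. Rohani, Science \textbf{290}, 1360 (2000).
\bibitem{ks} D. A. Kessler and N. M. Shnerb, \emph{Globally coupled chaotic maps and demographic stochasticity}, arXiv:0906.0976.
\bibitem{shibata} T. Shibata, T. Chawanya and K. Kaneko, Phys. Rev. Lett. \textbf{82}, 4424 (1999).
\bibitem{demonte} S. De Monte, F. d'Ovidio, H. Chat\'e and E. Mosekilde, arXiv:nlin/0511037.
\bibitem{tenaglia} G. Tenaglia and M. Tanzi, arXiv:2609.05769.
\bibitem{fw} M. I. Freidlin and A. D. Wentzell, \emph{Random Perturbations of Dynamical Systems} (Springer, New York, 1984).
\bibitem{kifer} Y. Kifer, Ann. Probab. \textbf{18}, 1676 (1990).
\bibitem{faure} M. Faure and S. J. Schreiber, Ann. Appl. Probab. \textbf{24}, 553 (2014).
\bibitem{marcondes} D. Marcondes and S. Vaienti, arXiv:2602.12400.
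\bibitem{evers} J. H. M. Evers and T. Kolokolnikov, arXiv:1604.00735.
\bibitem{gerber} N. Gerber, R. S. Gvalani, M. Hairer, G. A. Pavliotis and A. Schlichting, arXiv:2510.17629.
\bibitem{herrmann} M. Herrmann, B. Niethammer and J. J. L. Vel\'azquez, arXiv:1212.3128.
\bibitem{carr} J. Carr and R. L. Pego, Proc. Roy. Soc. Edinburgh A \textbf{116}, 133 (1990).
\bibitem{schutte} C. Sch\"utte, F. No\'e, J. Lu, M. Sarich and E. Vanden-Eijnden, J. Chem. Phys. \textbf{134}, 204105 (2011).
\bibitem{mps} J. Mallet-Paret and G. R. Sell, J. Amer. Math. Soc. \textbf{1}, 805 (1988).
\bibitem{singer} D. Singer, SIAM J. Appl. Math. \textbf{35}, 260 (1978).
\bibitem{mane} R. Ma\~n\'e, Commun. Math. Phys. \textbf{100}, 495 (1985); \textbf{112}, 721 (1987).
\end{thebibliography}

\end{document}
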